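\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\Lambda}
\newcommand{\ising}[1]{\langle #1\rangle}

\begin{document}

\title{Exponential decay of truncated correlations for the low-temperature
Ising model: a short proof from long-range order in slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Duminil-Copin, Goswami and Raoufi that
truncated correlations decay exponentially in the plus state of the Ising model
on $\Z^d$, for all $d\ge3$ and $\beta>\beta_c$. The argument applies Griffiths'
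inequality to a high-temperature expansion of two copies of the model. Its only
other input is Bodineau's theorem on slabs, on which the earlier proofs also
rest. No coarse graining, sprinkling or switching lemma is needed beyond that
theorem. The same method gives the exponential mixing of the FK-Ising model.
\end{abstract}

\section{Introduction}

\subsection{Truncated correlations in the ordered phase}

Below the critical temperature, the spins of the Ising model are correlated at
all distances, but their fluctuations within a pure phase are not. At very low
temperature, a cluster expansion shows that these fluctuations have a finite
correlation length. Duminil-Copin, Goswami and Raoufi~\cite{DGR20} proved that
this remains true all the way to the critical point. The purpose of this note is
to give a simpler proof of their theorem.

We begin with the definitions. Let $\|\cdot\|$ be the $\ell^\infty$ norm, and set
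$\L_n:=\{v\in\Z^d:\|v\|\le n\}$ and $\partial\L_n:=\{v\in\Z^d:\|v\|=n\}$. For a
finite set $\L\subset\Z^d$, let $E(\L)$ be the set of nearest-neighbor edges with
both endpoints in $\L$, and $E^+(\L)$ the set of those with at least one. Write
$\sigma_A:=\prod_{v\in A}\sigma_v$, so that $\sigma_e=\sigma_u\sigma_v$ for an
edge $e=\{u,v\}$. The inverse temperature $\beta>0$ will enter through
\[
t:=\tanh\beta .
\]
For $\#\in\{+,0\}$, define
\begin{equation}\label{eq:def}
\ising{f}^\#_\L:=\frac1{Z^\#_\L}\sum_{\sigma\in\{\pm1\}^\L}f(\sigma)
\prod_{e\in E^+(\L)}(1+t\sigma_e),
\end{equation}
where $Z^\#_\L$ is the normalizing constant and the spins outside $\L$ are set
to $1$ if $\#=+$, and to $0$ if $\#=0$. Since $e^{\beta s}=(1+ts)\cosh\beta$ for
$s=\pm1$, these are the usual zero-field Ising measures with plus and free
boundary conditions. The plus state $\ising{\cdot}^+_\beta$ is the limit of
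$\ising{\cdot}^+_{\L_n}$ as $n\to\infty$, or equivalently the limit as
$h\searrow0$ of the infinite-volume states with magnetic field $h$; see
\cite[Chapter~3]{FV17}. The critical point is
$\beta_c:=\inf\{\beta:\ising{\sigma_0}^+_\beta>0\}$. Finally, set
$\ising{\sigma_x;\sigma_y}:=\ising{\sigma_x\sigma_y}-\ising{\sigma_x}\ising{\sigma_y}$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\beta>\beta_c$. There is a constant $c=c(\beta,d)>0$ such that
\[
0\le\ising{\sigma_x;\sigma_y}^+_\beta\le\exp(-c\|x-y\|)
\qquad\text{for all }x,y\in\Z^d.
\]
\end{theorem}

We know of three earlier proofs of this statement.
\begin{enumerate}
\item The original proof \cite{DGR20} goes through the mixing of the FK-Ising
model. It combines Pisztora's coarse graining \cite{Pis96}, a surface-order
connection estimate for double random currents, and a surgery on currents
controlled by a multi-valued map.

\item Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS26} gave a considerably
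simpler proof. They extend the surface-order estimate to arbitrary boundary
sources, replace the surgery by a sprinkling argument to obtain local uniqueness
for double currents, and then renormalize. Local uniqueness has further
consequences, such as ratio mixing, which are not addressed here.

\item Ge, Li, Mei and Xia \cite{GLMX26} recover the theorem in their study of
the semi-infinite model. They use the coupling of double currents with the
product of two independent Ising configurations, local phase labels obtained
from FK coarse graining, and an energy--entropy estimate. The same product is
central below, which makes their proof the closest to ours.
\end{enumerate}

Each of these proofs uses a coarse graining whose validity for all
$\beta>\beta_c$ comes from the following theorem of Bodineau. We use this
theorem directly, and it is our only non-elementary input. For integers
$L,N\ge0$, let
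\[
S(L,N):=\{-L,\dots,L\}^{d-2}\times\{-N,\dots,N\}^2 .
\]

\begin{theorem}[Long-range order in slabs \cite{Bod05}]\label{thm:slab}
Let $d\ge3$ and $\beta>\beta_c$. There exist $L\ge0$ and $\theta\in(0,1)$ such
that
\[
\ising{\sigma_0\sigma_v}^0_{S(L,N)}\ge\theta
\qquad\text{for all $N\ge0$ and $v\in S(L,N)$.}
\]
\end{theorem}

This is the equality of the slab threshold and the critical point of the
FK-Ising model, in the form stated and reproved by Severo
\cite[Theorem~1.1]{Sev24}. We have only rewritten the connection probability
under the free FK measure as a spin correlation. In terms of $L$ and $\theta$,
our proof gives Theorem~\ref{thm:main} with
\begin{equation}\label{eq:rate}
c=\frac{(\theta\tanh\beta)^2}{2L+1}.
\end{equation}

\subsection{Mixing of the FK-Ising model}

The method also yields the second theorem of \cite{DGR20}. Let $\phi_p$ be the
infinite-volume wired random-cluster measure on $\Z^d$ with cluster weight $2$
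and edge parameter $p=1-e^{-2\beta}$; see \cite{Gri06}.

\begin{theorem}[Exponential mixing]\label{thm:mixing}
Let $d\ge3$ and $\beta>\beta_c$. There is a constant $c>0$ with the following
property. If $n\ge1$, the event $A$ is determined by the edges of $E(\L_n)$, and
the event $B$ is determined by the edges outside $E(\L_{2n})$, then
\[
\big|\phi_p[A\cap B]-\phi_p[A]\phi_p[B]\big|\le\exp(-cn).
\]
\end{theorem}

In contrast with \cite{DGR20}, this result plays no role in our proof of
Theorem~\ref{thm:main}.

\subsection{Idea of the proof}

The proof reduces to a correlation inequality which is valid at every
temperature. Fix a box $\L$ and $\theta\in(0,1)$. An \emph{anchor} of a set
$K\subset\L$ is a finite set $T\subset\Z^d\setminus K$ which contains a vertex
$b$ adjacent to $K$ and a vertex $z\notin\L$ such that
$\ising{\sigma_b\sigma_z}^0_T\ge\theta$.

\begin{proposition}\label{prop:anchors}
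Let $x\ne y$ be vertices of $\L$. If every connected set $K\subset\L$ containing
$x$ and $y$ has $k$ pairwise disjoint anchors, then
\[
\ising{\sigma_x;\sigma_y}^+_\L\le(1-t^2\theta^2)^k .
\]
\end{proposition}

The main theorem follows by placing slabs on top of $K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Griffiths' inequality \eqref{eq:GKS}, and the upper bound is
trivial if $x=y$. By symmetry, we may assume that $n:=\|x-y\|=|x_1-y_1|\ge1$.
Take $L$ and $\theta$ from Theorem~\ref{thm:slab}, and let $\L=\L_R$ be a box
containing $x$ and $y$. Partition $\Z^d$ into the layers
\[
H_j:=\{v\in\Z^d:|v_1-(2L+1)j|\le L\},\qquad j\in\Z .
\]
A connected set $K\subset\L$ containing $x$ and $y$ meets at least $n/(2L+1)$
layers. We claim that each layer $H_j$ that it meets contains an anchor of $K$.

Let $a$ be a vertex of $K\cap H_j$ whose last coordinate is maximal, and set
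\[
b:=(a_1,\dots,a_{d-1},a_d+1),\qquad
z:=\big((2L+1)j,\,a_2,\dots,a_{d-1},\,a_d+1+2R\big),
\]
and $T:=z+S(L,2R)$. Since $d\ge3$, the first direction is one of the thin
directions of $T$, so $T\subset H_j$. Every vertex of $T$ has last coordinate
larger than $a_d$, so $T\cap K=\emptyset$. Moreover, $b\in T$ and $z\notin\L$,
and Theorem~\ref{thm:slab} gives $\ising{\sigma_b\sigma_z}^0_T\ge\theta$. This
proves the claim.

Anchors in different layers are disjoint, so Proposition~\ref{prop:anchors}
gives
\[
\ising{\sigma_x;\sigma_y}^+_{\L_R}\le(1-t^2\theta^2)^{n/(2L+1)}\le e^{-cn},
\]
with $c$ as in \eqref{eq:rate}. It remains to let $R\to\infty$.
\end{proof}

To prove the proposition, we take two independent configurations $\sigma$ and
$\sigma'$, and perform the high-temperature expansion in $\sigma$ while keeping
the product $\tau=\sigma\sigma'$ fixed. This produces a random connected set
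$K\ni x$ on which $\tau$ is constant. The truncated correlation is at most twice
the probability that this constant is $-1$. The key observation is that
\emph{after conditioning on $K$, the system is still a ferromagnet}. Griffiths'
inequality then allows us to discard everything except $K$ and its anchors. What
remains is a single spin, pushed towards $+1$ by $k$ independent systems.

Several of the ingredients are borrowed. The variable $\tau$ comes from
Ginibre's proof of Griffiths' inequality \cite{Gin69}. The expansion at fixed
$\tau$ is known from work on the XOR-Ising and Ashkin--Teller models, see
\cite{BT14,Lis22}, and the random subgraph that it produces is the odd part of a
double random current. Letting each layer offer an independent way to infinity
is the idea of Chayes, Chayes and Newman \cite{CCN87} for finite clusters in
Bernoulli percolation. What we add is the use of Griffiths' inequality in the
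conditioned system, which supplies the independence that the Ising model lacks.

\subsection{Open problems}

The proof of Proposition~\ref{prop:anchors} does not use the geometry of $\Z^d$,
but the construction of anchors does. It would be interesting to find a
substitute for slabs on a general transitive graph. The argument also depends on
the product of two spin configurations being governed by a ferromagnetic weight,
and we do not know how to adapt it to Potts models with $q\ge3$.

\paragraph{Organization}
Section~\ref{sec:background} recalls Griffiths' inequalities and sets up the
expansion. Section~\ref{sec:proof} proves Proposition~\ref{prop:anchors}, which
completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:mixing} is a
complement devoted to Theorem~\ref{thm:mixing}.

\section{Background}\label{sec:background}

\subsection{Griffiths' inequalities}

Consider finitely many variables with values in $\{\pm1\}$, and call a product
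of some of them a \emph{monomial}. A \emph{ferromagnetic weight} is a finite
product $W$ of factors $1+\lambda\chi$, where each $\chi$ is a monomial and each
$\lambda$ belongs to $[0,1]$. Let $\ising{\cdot}_W$ denote the expectation under
the probability measure proportional to $W$. The inequalities of Griffiths,
Kelly and Sherman \cite{Gri67,KS68} (see also \cite[Section~3.8.1]{FV17}) state
that, for all monomials $\chi$ and $\chi'$,
\begin{equation}\label{eq:GKS}
\ising{\chi}_W\ge0\qquad\text{and}\qquad
\ising{\chi\chi'}_W\ge\ising{\chi}_W\ising{\chi'}_W .
\end{equation}
Factors with $\lambda=1$ correspond to infinite couplings and are covered by
continuity. It follows that
\[
\ising{\chi}_{W\cdot(1+\lambda\chi')}
=\frac{\ising{\chi}_W+\lambda\ising{\chi\chi'}_W}{1+\lambda\ising{\chi'}_W}
\ge\ising{\chi}_W .
\]
In other words:
\begin{equation}\label{eq:delete}
\text{\emph{deleting factors of $W$ cannot increase the expectation of a monomial.}}
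\end{equation}

\subsection{The high-temperature expansion of two copies}

Fix a box $\L$, two distinct vertices $x,y\in\L$, and $\#\in\{+,0\}$. Only the
case $\#=+$ is needed for Theorem~\ref{thm:main}. Write $E:=E^+(\L)$. Let
$\sigma$ and $\sigma'$ be independent, with laws $\ising{\cdot}^+_\L$ and
$\ising{\cdot}^\#_\L$, and set $\tau_v:=\sigma_v\sigma'_v$. Outside $\L$, we have
$\tau=1$ if $\#=+$ and $\tau=0$ if $\#=0$. In the variables $(\sigma,\tau)$, the
weight of an edge $e$ is
\begin{equation}\label{eq:edge}
(1+t\sigma_e)(1+t\sigma_e\tau_e)=(1+t^2\tau_e)+\sigma_e\,t(1+\tau_e).
\end{equation}
For $\eta\subset F\subset E$, let $\partial\eta$ be the set of vertices
\emph{of $\L$} which have odd degree in $\eta$, and set
\[
w_F(\eta,\tau):=\prod_{e\in\eta}t(1+\tau_e)
\prod_{e\in F\setminus\eta}(1+t^2\tau_e)\ \ge0 .
\]
Multiplying \eqref{eq:edge} over $e\in F$, expanding, and summing over $\sigma$,
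we find that for all $B\subset\L$ and all $\tau$,
\begin{equation}\label{eq:HT}
2^{-|\L|}\sum_{\sigma\in\{\pm1\}^\L}\sigma_B
\prod_{e\in F}(1+t\sigma_e)(1+t\sigma_e\tau_e)
=\sum_{\eta\subset F:\ \partial\eta=B}w_F(\eta,\tau).
\end{equation}
Let $\P$ be the probability measure proportional to $w_E(\eta,\tau)$ on the
pairs $(\eta,\tau)$ such that $\eta\subset E$, $\partial\eta=\{x,y\}$ and
$\tau\in\{\pm1\}^\L$. Its expectation is denoted by $\E$.

\begin{lemma}\label{lem:rep}
The measure $\P$ has the following two properties.
\begin{enumerate}[label=(\roman*)]
\item For every $A\subset\L$,
\[
\ising{\sigma_x\sigma_y\sigma_A}^+_\L\,\ising{\sigma_A}^\#_\L
=\ising{\sigma_x\sigma_y}^+_\L\;\E[\tau_A].
\]
\item Let $\gamma\subset D\subset E$ with $\partial\gamma=\{x,y\}$. Conditionally
on $\eta\cap D=\gamma$, the law of $\tau$ is its marginal law under the
ferromagnetic weight
\begin{equation}\label{eq:W}
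W(\sigma,\tau):=\prod_{e\in\gamma}(1+\tau_e)
\prod_{e\in D\setminus\gamma}(1+t^2\tau_e)
\prod_{e\in E\setminus D}(1+t\sigma_e)(1+t\sigma_e\tau_e).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $F=E$ and $B=\{x,y\}$ in \eqref{eq:HT}, multiply by
$\tau_A=\sigma_A\sigma'_A$, and sum over $\tau$. This gives
\[
2^{-|\L|}Z^+_\L Z^\#_\L\,\ising{\sigma_x\sigma_y\sigma_A}^+_\L\,
\ising{\sigma_A}^\#_\L
=\sum_\tau\sum_{\partial\eta=\{x,y\}}\tau_A\,w_E(\eta,\tau).
\]
Now divide by the same identity with $A=\emptyset$.

For (ii), the configurations compatible with the conditioning are the sets
$\eta=\gamma\cup\eta'$ with $\eta'\subset E\setminus D$ and
$\partial\eta'=\emptyset$. Their weight is
$w_D(\gamma,\tau)\,w_{E\setminus D}(\eta',\tau)$. By \eqref{eq:HT} with
$F=E\setminus D$ and $B=\emptyset$, the sum of this weight over $\eta'$ is a
constant multiple of $\sum_\sigma W(\sigma,\tau)$.
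\end{proof}

\section{Proof of Proposition~\ref{prop:anchors}}\label{sec:proof}

Take $\#=+$. Lemma~\ref{lem:rep}(i) with $A=\{x\}$ gives
\begin{equation}\label{eq:trunc}
\ising{\sigma_x;\sigma_y}^+_\L=\ising{\sigma_x\sigma_y}^+_\L\;\E[1-\tau_x]
\le\E[1-\tau_x].
\end{equation}

\medskip\noindent\emph{Step 1: Conditioning on the component of $x$.}
Condition on the connected component of $x$ in $\eta$, and call $K$ its vertex
set and $\gamma$ its edge set. Because of the factors $1+\tau_e$, the function
$\tau$ is constant on $K$. If $K\not\subset\L$, then $\tau_x=1$, and there is no
contribution to \eqref{eq:trunc}.

Assume now that $K\subset\L$. A finite graph has an even number of vertices of
odd degree, so $y\in K$ and $\partial\gamma=\{x,y\}$. The event on which we have
conditioned is exactly $\{\eta\cap D=\gamma\}$, where $D:=E^+(K)$. By
Lemma~\ref{lem:rep}(ii), it therefore suffices to prove that the weight
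\eqref{eq:W} satisfies
\begin{equation}\label{eq:goal}
1-\ising{\tau_x}_W\le(1-t^2\theta^2)^k .
\end{equation}

\medskip\noindent\emph{Step 2: Keeping only the anchors.}
Let $T_1,\dots,T_k$ be disjoint anchors of $K$. Let $b_i,z_i\in T_i$ be as in
the definition of an anchor, and let $a_i\in K$ be a neighbor of $b_i$. The edge
$\{a_i,b_i\}$ belongs to $D\setminus\gamma$, and no edge of $E(T_i)$ belongs to
$D$. Delete from $W$ the factors of all edges other than those of $\gamma$, the
edges $\{a_i,b_i\}$, and those of the sets $E(T_i)$. Up to a constant, and with
$\sigma'=\sigma\tau$, what is left is
\[
W'=\prod_{e\in\gamma}(1+\tau_e)\;\prod_{i=1}^k
\Big[(1+t^2\tau_{a_i}\sigma_{b_i}\sigma'_{b_i})
\prod_{e\in E(T_i)}(1+t\sigma_e)(1+t\sigma'_e)\Big],
\]
where all spins outside $\L$ are equal to $1$. By \eqref{eq:delete}, we have
$\ising{\tau_x}_W\ge\ising{\tau_x}_{W'}$.

\medskip\noindent\emph{Step 3: A computation with one spin.}
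The first product in $W'$ forces $\tau$ to take a single value $s\in\{\pm1\}$ on
$K$. Given $s$, the $k$ brackets involve disjoint sets of variables. Summing the
$i$-th bracket over $\sigma$ and $\sigma'$ on $T_i\cap\L$ gives $1+\mu_is$ times
a constant which does not depend on $s$, where
\[
\mu_i:=t^2m_i^2\qquad\text{and}\qquad
m_i:=\ising{\sigma_{b_i}\mid\sigma_v=1\text{ for all }v\in T_i\setminus\L}^0_{T_i}.
\]
Conditioning on $\sigma_v=1$ amounts to inserting the factor $1+\sigma_v$.
Hence \eqref{eq:delete} and the spin-flip symmetry give
\[
m_i\ge\ising{\sigma_{b_i}\mid\sigma_{z_i}=1}^0_{T_i}
=\ising{\sigma_{b_i}\sigma_{z_i}}^0_{T_i}\ge\theta .
\]
The law of $s=\tau_x$ under $W'$ is proportional to $\prod_i(1+\mu_is)$, so that
\begin{equation}\label{eq:onespin}
1-\ising{s}_{W'}=\frac{2\prod_i(1-\mu_i)}{\prod_i(1+\mu_i)+\prod_i(1-\mu_i)}
\le\prod_{i=1}^k(1-\mu_i).
\end{equation}
Here the denominator is at least $2$ because the terms of odd degree in its
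expansion cancel. Since $\mu_i\ge t^2\theta^2$, this proves \eqref{eq:goal}.
\qed

\section{Proof of Theorem~\ref{thm:mixing}}\label{sec:mixing}

In this section, $d\ge3$ and $\beta>\beta_c$ are fixed, and $L$ and $\theta$ are
given by Theorem~\ref{thm:slab}. As in \cite{DGR20}, we obtain the mixing by
comparing plus and free boundary conditions at a single edge.

\begin{proposition}\label{prop:edge}
There is a constant $\mu=\mu(\beta,d)\in(0,1)$ such that, for every $n\ge1$ and
every edge $e$ containing the origin,
\[
\ising{\sigma_e}^+_{\L_n}-\ising{\sigma_e}^0_{\L_n}
\le(1-\mu)^{\lfloor n/(2L+1)\rfloor}.
\]
\end{proposition}

\subsection{From Proposition~\ref{prop:edge} to Theorem~\ref{thm:mixing}}

Let $n\ge2$ and $\L:=\L_{2n-1}$, and assume that $\phi_p[B]>0$. Let $\phi^0$ be
the free FK-Ising measure on $E(\L)$, and $\phi^1$ the FK-Ising measure on
$E^+(\L)$ in which all vertices outside $\L$ are wired together. We use two
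standard facts, for which we refer to \cite[Chapters~1 and~4]{Gri06}. First, by
the Edwards--Sokal coupling, the probabilities that an edge $e\in E(\L)$ is open
satisfy
\[
\phi^1[\omega_e]-\phi^0[\omega_e]
=\tfrac p2\big(\ising{\sigma_e}^+_\L-\ising{\sigma_e}^0_\L\big).
\]
Second, let $\nu$ be either $\phi_p$ or $\phi_p[\,\cdot\mid B]$. Since $B$ does
not depend on the edges of $E^+(\L)$, the measure $\nu$ lies stochastically
between $\phi^0$ and $\phi^1$ on $E(\L)$.

An increasing coupling of $\nu$ and $\phi^1$ and a union bound now give
\[
\big|\nu[A]-\phi^1[A]\big|
\le\sum_{e\in E(\L_n)}\big(\phi^1[\omega_e]-\nu[\omega_e]\big)
\le\sum_{e\in E(\L_n)}\big(\ising{\sigma_e}^+_\L-\ising{\sigma_e}^0_\L\big).
\]
By \eqref{eq:delete}, each term on the right can only increase if $\L$ is
replaced by the smaller box $u+\L_{n-1}$, where $u$ is an endpoint of $e$. We
apply Proposition~\ref{prop:edge} and compare the two choices of $\nu$ to get
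\[
\big|\phi_p[A\cap B]-\phi_p[A]\phi_p[B]\big|
\le2\,|E(\L_n)|\,(1-\mu)^{\lfloor(n-1)/(2L+1)\rfloor}.
\]
The left-hand side is also at most $1/4$ for every $n\ge1$, so the theorem holds
with a small enough $c$. \qed

\subsection{Proof of Proposition~\ref{prop:edge}}

The argument follows Section~\ref{sec:proof}, with two components instead of one
and with concentric shells instead of layers. Write the edge as $\{x,y\}$, and
take $\L=\L_n$ and $\#=0$. Lemma~\ref{lem:rep}(i) with $A=\{x,y\}$ gives
\[
\ising{\sigma_x\sigma_y}^+_\L-\ising{\sigma_x\sigma_y}^0_\L\le\E[1-\tau_x\tau_y].
\]
Let $K_x$ and $K_y$ be the vertex sets of the components of $x$ and $y$ in the
graph $(\L,\eta\cap E(\L))$. Set $K:=K_x\cup K_y$, $D:=E^+(K)$ and
$\gamma:=\eta\cap D$, and condition on $(K_x,K_y,\gamma)$. The function $\tau$ is
constant on each of $K_x$ and $K_y$, so only the case $K_x\ne K_y$ contributes.

In that case, the sum of the $\eta$-degrees over $K_x$ is odd. Some edge of
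$\eta$ therefore has exactly one endpoint in $K_x$, and this edge must leave
$\L$. The same holds for $K_y$. Hence both sets meet $\partial\L_M$ for every
$1\le M\le n$. All endpoints of edges of $\gamma$ lie in $K$ or outside $\L$, so
$\partial\gamma=\{x,y\}$. The conditioning event is again
$\{\eta\cap D=\gamma\}$. By Lemma~\ref{lem:rep}(ii), it suffices to bound
$1-\ising{\tau_x\tau_y}_W$, with $W$ as in \eqref{eq:W}.

Let $k:=\lfloor n/(2L+1)\rfloor$ and consider the disjoint shells
\[
Q_j:=\L_{(2L+1)j}\setminus\L_{(2L+1)(j-1)},\qquad1\le j\le k .
\]
Set $W_0:=\prod_{e\in\gamma}(1+\tau_e)$, and let $W_j$ be the product of the
factors of $W$ which belong to the edges of $E(Q_j)\setminus\gamma$.

\begin{lemma}\label{lem:shell}
There is a constant $\mu=\mu(\beta,d)\in(0,1)$ such that
$\mu_j:=\ising{\tau_x\tau_y}_{W_0W_j}\ge\mu$ for all $1\le j\le k$.
\end{lemma}

Assume the lemma for the moment, and set $W':=W_0W_1\cdots W_k$. The factor
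$W_0$ is proportional to the indicator that $\tau$ is constant on $K_x$ and on
$K_y$. Given these two constants, $W_1,\dots,W_k$ involve disjoint sets of
variables. Each $W_j$ is invariant under $\tau\mapsto-\tau$, so its sum over its
own variables depends only on $s:=\tau_x\tau_y$. By the definition of $\mu_j$,
this sum is proportional to $1+\mu_js$. Now \eqref{eq:delete} and the
computation \eqref{eq:onespin} give
\[
1-\ising{\tau_x\tau_y}_W\le1-\ising{s}_{W'}\le(1-\mu)^k,
\]
which proves the proposition. \qed

\begin{proof}[Proof of Lemma~\ref{lem:shell}]
For $u,v\in\L$, define
$\rho(u,v):=-\log\ising{\tau_u\tau_v}_{W_0W_j}\in[0,\infty]$. By \eqref{eq:GKS},
$\rho$ satisfies the triangle inequality, and $K_x$ and $K_y$ both have
$\rho$-diameter zero. Set $M:=(2L+1)j$. Since $K_x$ and $K_y$ meet
$\partial\L_M$, it is enough to bound the $\rho$-diameter of $\partial\L_M$ in
terms of $\beta$ and $d$.

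A \emph{plate of size $N$} is a set obtained from $S(L,N)$ by permuting the
coordinates and translating. With $C_0:=-\log(t^2\theta^4)$, we have two bounds,
both of which follow from \eqref{eq:delete}.
\begin{enumerate}[label=(\alph*)]
\item If $u,v\in Q_j$ are neighbors, then $\rho(u,v)\le C_0$. Indeed, keeping
only the factors of the edge $\{u,v\}$ gives $\tau_u\tau_v$ the expectation $1$
or $t^2$.
\item A plate $T\subset Q_j\setminus K$ has $\rho$-diameter at most $C_0$.
Indeed, for $u,v\in T$, keeping only the factors of $E(T)$ gives $\tau_u\tau_v$
the expectation $(\ising{\sigma_u\sigma_v}^0_T)^2$. This is at least $\theta^4$
by Theorem~\ref{thm:slab} and \eqref{eq:GKS}.
\end{enumerate}

\noindent\emph{Step 1: Every plate $T\subset Q_j$ has bounded $\rho$-diameter.}
By (b), we may assume that $T$ meets $K$. Let $N$ be the size of $T$ and let
$v\in T$. By growing a square in the two long directions of $T$, we can choose
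\[
\{v\}=:T_{-1}\subset T_0\subset T_1\subset\dots\subset T_N=T,
\]
where $T_r$ is a plate of size $r$ for $r\ge0$, and every vertex of $T_r$ is
joined to $T_{r-1}$ by a path in $T$ of length at most $2dL+4$. Let $r\ge0$ be
minimal such that $T_r$ meets $K$. The set $T_{r-1}$ has $\rho$-diameter at most
$C_0$: this is trivial if $r=0$, and follows from (b) otherwise. Using (a), we
get
\[
\min\{\rho(v,x),\rho(v,y)\}\le C_1:=(2dL+5)C_0 .
\]
Thus $T$ is the disjoint union of two sets of $\rho$-diameter at most $2C_1$. If
neither is empty, an edge of $E(T)$ joins them. In all cases, the
$\rho$-diameter of $T$ is at most $C_2:=4C_1+C_0$.

\medskip\noindent\emph{Step 2: Moving around the shell.}
Suppose that $u,v\in\partial\L_M$ differ only in the coordinate $i$, and that
$|u_l|=M$ for some $l\ne i$. Choose a third direction $i'$. Form the product of
$\{-M,\dots,M\}$ in the directions $i$ and $i'$ and, in every other direction, of
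$2L+1$ consecutive integers of $\{-M,\dots,M\}$ which include the corresponding
coordinate of $u$. This is a plate containing $u$ and $v$. It lies in $Q_j$,
because the $l$-th coordinates of its vertices have modulus at least $M-2L$. By
Step~1, $\rho(u,v)\le C_2$.

Any $u\in\partial\L_M$ can be brought to the corner $(M,\dots,M)$ in at most $d$
such moves: pick $l$ with $|u_l|=M$, set the other coordinates to $M$ one at a
time, and set the $l$-th coordinate to $M$ last. The $\rho$-diameter of
$\partial\L_M$ is therefore at most $2dC_2$, and the lemma holds with
$\mu:=e^{-2dC_2}$.
\end{proof}

\begin{thebibliography}{GLMX26}

\bibitem[Bod05]{Bod05}
T.~Bodineau, \emph{Slab percolation for the Ising model}, Probab. Theory Related
Fields \textbf{132} (2005), no.~1, 83--118.

\bibitem[BT14]{BT14}
C.~Boutillier and B.~de~Tili\`ere, \emph{Height representation of XOR-Ising
loops via bipartite dimers}, Electron. J. Probab. \textbf{19} (2014), no.~80.

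\bibitem[CCN87]{CCN87}
J.~T. Chayes, L.~Chayes, and C.~M. Newman, \emph{Bernoulli percolation above
threshold: an invasion percolation analysis}, Ann. Probab. \textbf{15} (1987),
1272--1287.

\bibitem[DGR20]{DGR20}
H.~Duminil-Copin, S.~Goswami, and A.~Raoufi, \emph{Exponential decay of
truncated correlations for the Ising model in any dimension for all but the
critical temperature}, Comm. Math. Phys. \textbf{374} (2020), 891--921;
arXiv:1808.00439.

\bibitem[FV17]{FV17}
S.~Friedli and Y.~Velenik, \emph{Statistical mechanics of lattice systems: a
concrete mathematical introduction}, Cambridge University Press, 2017.

\bibitem[Gin69]{Gin69}
J.~Ginibre, \emph{Simple proof and generalization of Griffiths' second
inequality}, Phys. Rev. Lett. \textbf{23} (1969), 828--830.

\bibitem[GLMX26]{GLMX26}
H.~Ge, X.~Li, W.~Mei, and A.~Xia, \emph{The semi-infinite Ising model revisited:
sharpness of the surface phase transition and exponential decay of truncated
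correlations off criticality}, arXiv:2612.03704, 2026.

\bibitem[GPPS26]{GPPS26}
T.~S. Gunaratnam, C.~Panagiotis, R.~Panis, and F.~Severo, \emph{Supercritical
sharpness for Ising double random currents}, arXiv:2610.20583, 2026.

\bibitem[Gri67]{Gri67}
R.~B. Griffiths, \emph{Correlations in Ising ferromagnets. I}, J. Math. Phys.
\textbf{8} (1967), 478--483.

\bibitem[Gri06]{Gri06}
G.~Grimmett, \emph{The random-cluster model}, Grundlehren der Mathematischen
Wissenschaften, vol.~333, Springer, 2006.

\bibitem[KS68]{KS68}
D.~G. Kelly and S.~Sherman, \emph{General Griffiths' inequalities on
correlations in Ising ferromagnets}, J. Math. Phys. \textbf{9} (1968), 466--484.

\bibitem[Lis20]{Lis22}
M.~Lis, \emph{On boundary correlations in planar Ashkin--Teller models},
arXiv:2009.12131, 2020.

\bibitem[Pis96]{Pis96}
A.~Pisztora, \emph{Surface order large deviations for Ising, Potts and
percolation models}, Probab. Theory Related Fields \textbf{104} (1996), no.~4,
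427--466.

\bibitem[Sev24]{Sev24}
F.~Severo, \emph{Slab percolation for the Ising model revisited}, Electron.
Commun. Probab. \textbf{29} (2024), no.~22, 1--11; arXiv:2312.06831.

\end{thebibliography}
\end{document}
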